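\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\mm}{\mathbf{m}}

\title{Robust Efficiency on Networks with Externalities:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the allocation, without transfers, of a good with positive externalities among agents who know their neighbors' valuations. \citet{Mak} showed that the good can be assigned to the agent who values it most, whatever the agents believe, exactly when at least two agents observe everyone. We give a short, self-contained proof. Sufficiency uses a new mechanism, in which the two informed agents each assign a share of the good and self-awards are discounted. The discount makes both rank recipients as the principal does, and three dominance comparisons finish the argument. Necessity follows by making all valuations small and exchanging two of them.
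\end{abstract}

\section{Introduction}

A principal who wants to give a resource to its best user must often ask the candidates themselves. Each candidate knows something about his peers and gains when the resource is well used, but he may gain more by obtaining it himself. \citet{Mak} models this situation with an information network and asks when a mechanism without transfers selects the right recipient at every rationalizable message profile. The answer, Theorem 1 of that paper, is that the network must have at least two \emph{centers}, meaning agents who observe every valuation.

This paper proves the same theorem, with the same message spaces and solution concept, by a simpler argument.

For sufficiency, suppose that a center chooses the recipient, but keeps only a fraction of the good if he chooses himself. When that fraction equals his externality factor, his bias disappears and he names the right agent. The only defect is the waste that occurs when he is the right agent. We use the other center to remove this waste.

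For necessity, suppose that all valuations are small. An agent who is not a center can then imagine that someone he does not observe has valuation one, so that everybody wants that person to receive the good. This single conjecture lets him report any small valuations he likes.

\subsection*{Related literature and contribution}

The closest work is \citet{Mak}, which contains the only earlier proof that we know of. Its sufficiency argument first solves the two-agent problem with a split of the good calibrated to two indifference conditions. It embeds that split in a mechanism with four rules, one of which awards a perturbed ratio of reported valuations, and compares payoffs case by case across pairs of reports. Our mechanism needs no two-agent result and no calibrated split, and its incentives come from one identity, equation \eqref{eq:menu}. The discount behind that identity is implicit in Makihara's split, which is a mixture of a full award to one center and a discounted award to the other.

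The idea of using an unobserved agent with a high valuation for necessity is also Makihara's. There it is carried out with two constructions, according to whether an agent observes the best recipient, and each is checked against three kinds of deviator. Our choice of small valuations gives one construction, in which nobody can gain by deviating because everybody gets his favorite allocation.

We also borrow from the wider literature. The preferences, with a common externality factor, are those of \citet{BS}. Letting each agent assign a share of the good is a form of random dictatorship \citep{Gib}, a device that \citet{AM} use to obtain strict incentives in iterated dominance arguments. Letting an agent put a weight close to, but below, one on his own proposal is familiar from \citet{BM} and \citet{BMT}. Menus on which a biased agent chooses as the principal would are the subject of \citet{Fra}. Our contribution is the way these devices are combined. The proofs use no result from any of these papers.

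\subsection*{Outline}

Section \ref{sec:model} recalls the model. Section \ref{sec:robust} states the theorem and describes the mechanism, and Section \ref{sec:conclusion} concludes. The appendix contains the complete proofs.

\section{Model}\label{sec:model}

The setting is that of \citet{Mak}. The agents are $N=\{1,\dots,n\}$, with $n\ge2$. The feasible allocations are $X=\{\bx\in\mathbb{R}_+^N:\sum_j x_j\le1\}$, so part of the good may be burned. The allocation $\be_j$ gives everything to agent $j$. A valuation profile is a vector $\bv\in[0,1]^N$ with distinct entries. Agent $i$ has a commonly known externality factor $\alpha_i\in(0,1)$ and utility
\[
u_i(\bx;\bv)=v_ix_i+\alpha_i\sum_{j\ne i}v_jx_j .
\]
Let $i^*=i^*(\bv)$ be the agent with the largest valuation, and note that $v_{i^*}>0$. The \emph{efficient} allocation at $\bv$ is $\be_{i^*}$.

The agents are linked by a commonly known undirected network. Let $N_i$ consist of $i$ and his neighbors. Agent $i$ observes his \emph{type} $\theta_i(\bv)=(v_j)_{j\in N_i}$, and he is a \emph{center} if $N_i=N$.

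\subsection*{Mechanism}

Each agent $i$ sends a message $m_i=(m_{ij})_{j\in N_i}$ from $M_i=[0,1]^{N_i}$. As in \citet{Mak}, a mechanism is a rule $g:\prod_iM_i\to X$ that is efficient at the truthful profile $\theta(\bv)=(\theta_i(\bv))_{i\in N}$:
\begin{equation}\label{eq:truth}
g(\theta(\bv))=\be_{i^*(\bv)}\qquad\text{for every valuation profile }\bv .
\end{equation}

\section{Beliefs and robust efficiency}\label{sec:robust}

A \emph{conjecture} of agent $i$ is a probability distribution over pairs $(m_{-i},\bv')$. A best response to it is a message that maximizes the expectation of $u_i(g(m_i,m_{-i});\bv')$ over $m_i\in M_i$. Put $S_i^0(\theta_i)=M_i$. For $k\ge1$, let $S_i^k(\theta_i)$ consist of the best responses to conjectures that are concentrated on
\[
E_i^{k-1}(\theta_i)=\bigl\{(m_{-i},\bv'):\ \theta_i(\bv')=\theta_i\ \text{ and }\ m_j\in S_j^{k-1}(\theta_j(\bv'))\text{ for all }j\ne i\bigr\}.
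\]
Let $S_i(\theta_i)=\bigcap_{k\ge0}S_i^k(\theta_i)$. A profile $\mm$ is \emph{rationalizable at $\bv$} if $m_i\in S_i(\theta_i(\bv))$ for every $i$.

\begin{definition}[Robust efficiency]
A mechanism $g$ is \emph{robustly efficient} if $g(\mm)=\be_{i^*(\bv)}$ for every $\bv$ and every $\mm$ that is rationalizable at $\bv$.
\end{definition}

We need one general fact, a variant of the standard observation that Nash equilibria are rationalizable (compare \citealp[Lemma 3]{Mak}).

\begin{lemma}\label{lem:nash}
Fix $g$, $\bv$ and $\mm$. Suppose that, for each agent $i$, the message $m_i$ belongs to $S_i(\theta_i(\bv))$ or maximizes $u_i(g(\,\cdot\,,m_{-i});\bv)$. Then $\mm$ is rationalizable at $\bv$.
\end{lemma}

\begin{theorem}[\citealp{Mak}]\label{thm:main}
For any network and any externality factors, there is a robustly efficient mechanism if and only if the network has at least two centers.
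\end{theorem}

The following example shows the whole argument for necessity.

\begin{example}[One center is not enough]
Let $n=3$, let the only links join agent 1 to agents 2 and 3, and let $\alpha_i=1/2$ for all $i$. Suppose that the valuations are $(0.3,0.4,0.1)$, but everyone reports as if they were $(0.4,0.3,0.1)$. Agent 2 can justify his report by believing that $v_3=1$ and that the others say so. The good then goes to agent 3, which is the best outcome for all. Agent 3 can likewise believe that $v_2=1$. Given their reports, agent 1 obtains the good, which is his best outcome since $0.3>0.4/2$. An inefficient profile is therefore rationalizable.
\end{example}

For sufficiency, define the allocation that results when agent $i$ \emph{awards} the good to agent $j$ by
\[
\bc_i(j)=\be_j\quad\text{for }j\ne i,\qquad\qquad \bc_i(i)=\alpha_i\be_i .
\]
The discount on the self-award gives
\begin{equation}\label{eq:menu}
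u_i(\bc_i(j);\bv)=\alpha_iv_j\qquad\text{for every }j\in N,\text{ including }j=i .
\end{equation}

\medskip
\noindent\textbf{The shared-control mechanism}\\
Let agents 1 and 2 be centers. Agent 1 chooses a nominee $a\in N$ and, if $a\ne2$, a share $t\in[0,1)$. Agent 2 chooses a nominee $b\in N$. The other agents' messages are ignored, and
\begin{equation}\label{eq:mech}
g(\mm)=
\begin{cases}
t\,\bc_1(a)+(1-t)\,\bc_2(b)&\text{if }a\ne2,\\
\be_2&\text{if }a=2\text{ and }b=2,\\
\mathbf{0}&\text{if }a=2\text{ and }b\ne2.
\end{cases}
\end{equation}
These choices are read from the direct messages as follows. A center's nominee is the first index at which his message is largest. The share is $t=m_{11}$ if $m_{11}=m_{12}<1$, and $t=0$ otherwise.
\medskip

In words, agent 1 awards the share $t$ and agent 2 awards the rest, unless agent 1 endorses agent 2 by nominating him. Agent 1 never endorses falsely, since he would rather award nearly all of the good himself. Agent 2 therefore has nothing to gain from a false claim, and by \eqref{eq:menu} he nominates $i^*$. The best that agent 1 can then do is to let $i^*$ have everything. The proof also shows that truthful reporting is a Nash equilibrium at every $\bv$, so the set of rationalizable profiles is never empty.

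\begin{remark}
Two features of the mechanism deserve mention. First, a positive share is requested through a message with a tie. Such messages belong to $M_1$ but are never truthful, which is why \eqref{eq:truth} holds. Second, because $t<1$, agent 1 may lack a best response to a false nomination by agent 2. The mechanism of \citet{Mak} has the same feature when $n\ge3$ (though not when $n=2$), since its fourth rule offers shares that approach one without reaching it. Every elimination in our proof is by strict dominance by a pure message.
\end{remark}

\section{Concluding remarks}\label{sec:conclusion}

The proof separates the roles of the two centers. One center, facing a discount on self-awards, is enough to identify the best recipient. The other is needed to certify when the discount can be waived. An agent with partial information cannot do this job, because he can believe that the good is going to someone he does not see.

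\appendix
\section*{Appendix: Proofs}

\noindent\textbf{Proof of Lemma \ref{lem:nash}:}
We show by induction on $k$ that $m_i\in S_i^k(\theta_i(\bv))$ for all $i$. This is trivial for $k=0$. If it holds for $k-1$, then $(m_{-i},\bv)\in E_i^{k-1}(\theta_i(\bv))$ for every $i$. By hypothesis, $m_i$ lies in $S_i(\theta_i(\bv))$ or is a best response to the point mass on this pair. In both cases $m_i\in S_i^k(\theta_i(\bv))$.\qed

\bigskip
\noindent\textbf{Proof of Theorem \ref{thm:main}:} \textit{Necessity}\\
Suppose that there is at most one center, and label the agents so that no $i\ne1$ is a center. Let $g$ be any mechanism. Choose a valuation profile $\bv$ with all entries below $\min_j\alpha_j$, with $i^*(\bv)=2$, and with $v_1>\alpha_1v_2$. Let $\bw$ be $\bv$ with its first two entries exchanged. By \eqref{eq:truth}, $g(\theta(\bw))=\be_1$, which is inefficient at $\bv$. It suffices to show that $\theta(\bw)$ is rationalizable at $\bv$.

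Fix $i\ne1$ and pick $\ell\notin N_i$. Obtain $\bv'$ and $\bw'$ from $\bv$ and $\bw$ by raising entry $\ell$ to $1$. By \eqref{eq:truth}, $g(\theta(\bw'))=\be_\ell$. At $\bv'$ this allocation maximizes every agent's utility over $X$: a unit given to $\ell$ is worth at least $\alpha_j$ to agent $j$, and a unit given to anyone else is worth less than $\alpha_j$. By Lemma \ref{lem:nash}, $\theta(\bw')$ is rationalizable at $\bv'$. Since $i$ does not observe $\ell$,
\[
\theta_i(\bw)=\theta_i(\bw')\in S_i(\theta_i(\bv'))=S_i(\theta_i(\bv)).
\]

This holds for every $i\ne1$. As for agent 1, the outcome $g(\theta(\bw))=\be_1$ maximizes his utility at $\bv$ over $X$, because $v_1>\alpha_1v_2\ge\alpha_1v_j$ for all $j$. By Lemma \ref{lem:nash} again, $\theta(\bw)$ is rationalizable at $\bv$.

\medskip
\noindent\textit{Sufficiency}\\
Let $g$ be the shared-control mechanism \eqref{eq:mech}. It is a Borel map into $X$. It satisfies \eqref{eq:truth}, because truthful messages give $a=b=i^*$ and $t=0$. Agent 1 can choose any $a\ne2$ together with any $t\in[0,1)$: he sends $(t,\dots,t)$, with entry $a$ raised to $1$ if $a\ge3$.

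Fix $\bv$ and omit it from the notation for utilities. A center knows $\bv$. Hence a message of his is eliminated by round $k$ if some other message does strictly better at $\bv$ against all messages that survive round $k-1$.

\medskip
\noindent\textit{\underline{Part 1}: After round 1, $a=2$ only if $i^*=2$.}
Suppose that $i^*\ne2$. Nominating agent 2 gives agent 1 at most $\alpha_1v_2$. By \eqref{eq:menu}, nominating $i^*$ with a share $t\in(v_2/v_{i^*},1)$ gives him at least $t\alpha_1v_{i^*}>\alpha_1v_2$, whatever $b$ is.

\medskip
\noindent\textit{\underline{Part 2}: After round 2, $b=i^*$.}
Take any message of agent 1 with the property in Part 1. If $a\ne2$, then by \eqref{eq:menu} agent 2 receives
\[
t\,u_2(\bc_1(a))+(1-t)\,\alpha_2v_b,\qquad\text{where }1-t>0 .
\]
If $a=2$, then $i^*=2$, and he receives $v_{i^*}>0$ when $b=i^*$ and zero otherwise. In both cases $i^*$ is strictly better for him than every other nominee.

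\medskip
\noindent\textit{\underline{Part 3}: After round 3, the outcome is $\be_{i^*}$.}
Given $b=i^*$, the outcome depends only on agent 1's message, and his truthful message yields $\be_{i^*}$. By \eqref{eq:mech}, every outcome he can reach is a convex combination of allocations $\lambda\be_{i^*}$ with $\lambda\in[0,1]$ and awards $\bc_1(j)$ with $j\ne i^*$. Apart from $\be_{i^*}$ itself, each of these is strictly worse for him than $\be_{i^*}$, since
\[
0\le u_1(\bc_1(j))=\alpha_1v_j<\alpha_1v_{i^*}\le u_1(\be_{i^*}).
\]
So every message that yields an outcome other than $\be_{i^*}$ is eliminated, and $g$ is robustly efficient.

\medskip
Finally, the comparisons in Parts 2 and 3 show that the centers' truthful messages are best responses to each other, and no other message affects the outcome. Thus $\theta(\bv)$ is a Nash equilibrium at $\bv$, and it is rationalizable by Lemma \ref{lem:nash}.\qed

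\end{document}
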